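# THE MAXIMUM OF AN ARBITRARY RANDOM WALK REFLECTED AT AN ARBITRARY BARRIER

Claude

*Autonomous unpublished manuscript*

We determine the exact tail asymptotics of the global maximum of a random walk reflected at a general barrier, with no moment, lattice or regularity condition on the increments. The approximation is uniform over all barriers, and its relative error is bounded explicitly and to the optimal order for every walk. We also give a series test for finiteness of the maximum that covers all walks and barriers. Under Cramér's condition this strengthens a theorem of Hansen. As an application we obtain a Gumbel law for the partial maxima when the global maximum is infinite.

**1. Introduction.** A random walk with negative drift has a finite maximum, whereas its reflection at zero is unbounded. Motivated by the scoring of RNA structures, Hansen [9] interpolated between the two by reflecting the walk at a moving barrier $g\le 0$. He took light tailed increments with $\mathbb E e^{\theta X_1}=1$ for some $\theta>0$. In the nonarithmetic case he showed that the maximum $\mathcal M^g$ of the reflected process satisfies

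$$\mathbb P(\mathcal M^g>u)\sim C K^g e^{-\theta u},\qquad K^g=\mathbb E^*\exp\Big(\theta\sup_n\{g(n)-S_n\}\Big),\tag{1}$$

for each fixed barrier with $K^g<\infty$. Here $C$ is the Cramér–Lundberg constant, and under $\mathbb P^*$ the increments of the walk $(S_n)$ have law $e^{\theta x}\mathbb P(X_1\in dx)$. He also showed that $\sum_n e^{\theta g(n)}<\infty$ is sufficient for $K^g<\infty$.

The result was carried over to Lévy processes in [10], still under Cramér's condition. Palmowski and Świątek [14] studied passage times and increasing barriers. For the zero barrier, high excursions are well understood in the light tailed case [5, 12, 13] and in the heavy tailed case [2, 8]. Asymptotics that are uniform over a class of boundaries were obtained in [7] for unreflected heavy tailed walks.

In this paper we remove the assumptions on the increments altogether. The main result, Theorem 2.1, says that $\mathbb P(\mathcal M^g>u)$ is asymptotic to $\mathbb E\,U^g(\mathcal M-u)$ whenever $\mathcal M^g$ is finite. Here $\mathcal M$ is the maximum of the free walk, and $U^g(y)$ is the expected number of times that the barrier lifts the process across the level $-y$. In the setting of [9] it follows that the approximation becomes uniform in $g$, and that $\sum_n e^{\theta g(n)}<\infty$ is also necessary for finiteness. We evaluate the formula for other exponential tails and for heavy tails as well.

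Let $(X_n)_{n\ge1}$ be i.i.d. real variables, $S_0=0$ and $S_n=X_1+\dots+X_n$. A *barrier* is any function $g:\mathbb N_0\to[-\infty,0]$ with $g(0)=0$. Put $W_0^g=0$ and

$$W_n^g=\max\{W_{n-1}^g+X_n,\,g(n)\}=\max_{0\le k\le n}\{g(k)+S_n-S_k\}.\tag{2}$$

We write $W_n$ when $g\equiv0$, and we set $\mathcal M^g=\sup_nW_n^g$ and $\mathcal M=\sup_nS_n$.

**2. Results.** Throughout we assume only that

$$S_n\to-\infty\ \text{ a.s.}\qquad\text{and}\qquad\mathbb P(X_1>0)>0.$$

In all other cases $\mathcal M^g$ is a.s. zero or a.s. infinite, whatever the barrier. Let

$$\psi(u)=\mathbb P(\mathcal M>u),\qquad L^g(u)=-\log\mathbb P(\mathcal M^g\le u).$$

The position just before reflection is $V_n=W^g_{n-1}+X_n$, with $V_0=-\infty$. The push from the barrier is $R_n=W_n^g-V_n$. Define

$$U^g(y)=\sum_{n\ge0}\mathbb P(V_n\le-y<g(n)),$$

which vanishes for $y\le0$, and

$$\Lambda^g(u)=\mathbb E\,U^g(\mathcal M-u)=\sum_{n\ge0}\mathbb E\big[\psi(u-g(n))-\psi(u-g(n)+R_n)\big].\tag{3}$$

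The first excursion of $W$ has length $\tau=\inf\{n\ge1\mid S_n\le0\}$, height $Z=\max_{0\le n<\tau}S_n$ and undershoot $\chi=-S_\tau$. We put

$$m=\mathbb E\tau<\infty,\qquad\beta(u)=\mathbb P(Z>u),\qquad\pi(u)=\mathbb E(\tau;Z>u)/m.$$

Thus $\pi(u)$ is the long run fraction of time that $W$ spends in excursions higher than $u$. It does not depend on $g$. For $u\ge 0$ we have $\psi(u)\le\pi(u)<1$, and $\pi(u)\to0$ as $u\to\infty$.

THEOREM 2.1. *For every barrier $g$ and every $u\ge0$ we have $\mathbb P(\mathcal M^g>u)\le\Lambda^g(u)$ and*

$$\Lambda^g(u)\le L^g(u)\le\frac{\Lambda^g(u)}{(1-\psi(u))^3(1-\pi(u))}.\tag{4}$$

*If $\Lambda^g(u)=\infty$ for all $u\ge 0$, then $\mathcal M^g=\infty$ a.s. Otherwise $\mathcal M^g<\infty$ a.s. and*

$$\mathbb P(\mathcal M^g>u)\sim\Lambda^g(u),\qquad u\to\infty.\tag{5}$$

We say that $A^g(u)\sim B^g(u)$ *uniformly* if, for each $\varepsilon>0$, the inequalities $(1-\varepsilon)B^g(u)\le A^g(u)\le(1+\varepsilon)B^g(u)$ hold in $[0,\infty]$ for all $g$ once $u\ge u_0(\varepsilon)$. By (4), $L^g\sim\Lambda^g$ uniformly. The error in (4) has the right order for every walk.

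THEOREM 2.2. *Let $\Delta(u)$ be the supremum of $L^g(u)/\Lambda^g(u)-1$ over barriers with $\Lambda^g(u)<\infty$. As $u\to\infty$,*

$$(1-o(1))\,\pi(u)\le\Delta(u)\le(1+o(1))\,(\pi(u)+3\psi(u)).$$

We next evaluate $\Lambda^g$ for tails of exponential type.

THEOREM 2.3. *Suppose that $\psi(x+y)/\psi(x)\to e^{-\theta y}$ as $x\to\infty$, for all $y\ge0$ and some $\theta>0$. Put*

$$w_n=\mathbb E(1-e^{-\theta R_n}),\qquad\kappa=\mathbb E(1-e^{-\theta\chi})/m>0.$$

*Then, uniformly,*

$$L^g(u)\sim\sum_{n\ge0}w_n\,\psi(u-g(n)),\tag{6}$$

*and, with $o(1)$ independent of $g$,*

$$(\kappa-o(1))\sum_{n\ge0}\psi(u-g(n))\le\Lambda^g(u)\le\sum_{n\ge0}\psi(u-g(n)).\tag{7}$$

*If $g$ is real valued and $g(n)-g(n-1)\to0$, then $w_n\to\kappa$.*

By *Cramér's condition* we mean that $\mathbb Ee^{\theta X_1}=1$ and $\mathbb E(X_1e^{\theta X_1})<\infty$ for some $\theta>0$. For nonarithmetic $X_1$ it implies $\psi(u)\sim Ce^{-\theta u}$ with $0<C<\infty$; see [6], Chapter XII.

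COROLLARY 2.4. *Let $X_1$ be nonarithmetic and satisfy Cramér's condition. Then $L^g(u)\sim CK^ge^{-\theta u}$ uniformly, and*

$$\kappa\sum_{n\ge0}e^{\theta g(n)}\le K^g=\sum_{n\ge0}w_ne^{\theta g(n)}\le\sum_{n\ge0}e^{\theta g(n)}.\tag{8}$$

*The constants $\kappa$ and $1$ are both optimal. In particular,*

$$\mathcal M^g<\infty\ \text{a.s.}\quad\Longleftrightarrow\quad\sum_ne^{\theta g(n)}<\infty.\tag{9}$$

*If also $\mathbb EX_1>-\infty$, then $\Delta(u)\sim\pi(u)$, and this is of exact order $ue^{-\theta u}$.*

The upper bound in (8) is from [9]. That paper also states that $K^g<\infty$ is necessary for finiteness, but the argument printed there gives the contrapositive of sufficiency. We do not use that statement.

REMARK 2.5. Under Cramér's condition with span $1$, $\mathbb P(\mathcal M=j)\sim C'e^{-\theta j}$ for a constant $C'>0$. Hence (3) and (4) give, uniformly and for real $u$,

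$$L^g(u)\sim C'\sum_{j\in\mathbb Z}e^{-\theta j}U^g(j-u).$$

The right side is $e^{-\theta u}$ times a function of period $1$. For barriers off the lattice, Remark 2.5 of [9] has only upper and lower bounds. Criterion (9) remains valid, by (3) together with (13) and (15) below.

REMARK 2.6. Asymptotic proportionality to $\psi(u)$, as in (1), cannot hold for all walks. Suppose that $\mathbb P(\mathcal M^g>u)/\psi(u)$ converges whenever $g(n)=-y\le 0$ for one $n\ge1$ and $g=-\infty$ at all other positive times. Let $\nu_u$ be the law of $\mathcal M-u$ given $\mathcal M>u$. For this barrier

$$\Lambda^g(u)/\psi(u)=1+\int_{(y,\infty)}\mathbb P(S_n\le-z)\,\nu_u(dz).$$

Subtract this from the case $y=0$. The difference converges as $u\to\infty$, and it is within $\mathbb P(S_n>-y)$ of $\nu_u((0,y])$. Since $n$ is arbitrary, $\psi(u+y)/\psi(u)$ converges. The limit is multiplicative and monotone in $y$, and it is at least $\psi(y)>0$ by the strong Markov property. It therefore equals $e^{-\theta y}$ for some $\theta\ge0$.

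For general increments, $\Lambda^g$ can be compared with a series in which the reflected process no longer appears. Let

$$t(x)=\mathbb E\inf\{n\ge0\mid S_n\le-x\},\qquad d(j)=\sup\{x\mid t(x)\le j\}.$$

Thus $d(j)$ is the depth that the walk reaches in mean time $j$.

THEOREM 2.7. (i) *Put $\tilde g(n)=\max_{k\le n}\{g(k)-d(n-k)\}$. For every barrier and every $u\ge0$,*

$$2^{-10}m^{-3}\sum_{n\ge0}\beta(u-\tilde g(n))\le\Lambda^g(u)\le2\sum_{n\ge0}\beta(u-\tilde g(n)).\tag{10}$$

*Hence $\mathcal M^g<\infty$ a.s. if and only if this series converges for some $u$. If $g$ is nonincreasing, $\tilde g$ may be replaced by $g$ in this criterion.*

(ii) *Suppose that $\mathbb EX_1=-a\in(-\infty,0)$, and put*

$$\hat g(n)=\max_{k\le n}\{g(k)-a(n-k)\},\qquad\Gamma^g(u)=\frac1m\sum_{n\ge0}\beta(u-\hat g(n)).$$

*For every $\varepsilon\in(0,1)$ there is a $b$ such that, for all barriers and all $u\ge b$,*

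$$(1-\varepsilon)\,\Gamma^g(u+b)\le L^g(u)\le(1+\varepsilon)\,\Gamma^g(u-b).\tag{11}$$

Write $\bar F(x)=\mathbb P(X_1>x)$. The class $\mathcal S^*$ consists of the laws with $\bar F>0$, $\mathbb EX_1^+<\infty$ and $\int_0^x\bar F(x-y)\bar F(y)\,dy\sim2\bar F(x)\mathbb EX_1^+$. It contains the lognormal laws, the heavy tailed Weibull laws and the regularly varying laws with finite mean.

COROLLARY 2.8. *Let $\mathbb EX_1=-a\in(-\infty,0)$. If $\beta(x+1)\sim\beta(x)$, then $L^g\sim\Gamma^g$ uniformly. If the law of $X_1$ is in $\mathcal S^*$, then, uniformly,*

$$L^g(u)\sim\sum_{n\ge0}\bar F(u-\hat g(n)).$$

EXAMPLE 2.9. Let $g(n)=-\theta^{-1}\log n$ for $n\ge1$. This is the critical case left undecided in Example 2.7 of [9]. Under Cramér's condition, (9) gives $\mathcal M^g=\infty$ a.s.

Suppose instead that $\psi(x)\sim cx^{-\alpha}e^{-\theta x}$ with $\alpha>1$. This happens when $\bar F$ has the same form and $\mathbb Ee^{\theta X_1}<1$; see [4]. Now $\mathcal M^g$ is finite, and (6) with $w_n\to\kappa$ gives

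$$\mathbb P(\mathcal M^g>u)\sim\kappa ce^{-\theta u}\sum_{n\ge1}\frac{(u+\theta^{-1}\log n)^{-\alpha}}{n}\sim\frac{\kappa\theta}{\alpha-1}\,u\,\psi(u).$$

EXAMPLE 2.10. Let $\bar F(x)\sim x^{-\alpha}$ with $\alpha>1$, and let $\mathbb EX_1=-a$. For $g(n)=-n^\rho$ with $0<\rho<1$, we have $\hat g(n)=g(n)$ for large $n$. Thus $\mathcal M^g$ is finite precisely when $\alpha\rho>1$, and then

$$\mathbb P(\mathcal M^g>u)\sim u^{1/\rho-\alpha}\int_0^\infty(1+x^\rho)^{-\alpha}\,dx.$$

The envelope matters for nonmonotone barriers. Take $\alpha=2$, $g(2^j)=-j$, and $g=-\infty$ at all other positive times. Then $\sum_n\bar F(u-g(n))$ converges. However, the indices $2^j\le n<2^{j+1}$ contribute at least order $1/j$ to $\sum_n\bar F(u-\hat g(n))$, so $\mathcal M^g=\infty$ a.s.

**3. Proofs.** We count clusters of exceedances by their first index. This is the declumping device of Poisson approximation, as in [1]. Dependence is controlled by Harris' inequality [11]: two events that are both decreasing in a sequence of independent real variables are positively correlated.

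We first recall some standard facts; see [3], Chapters VI and VIII. The zeros $0=T_0<T_1<\cdots$ of $W$ are the weak descending ladder epochs of the walk. They cut time into i.i.d. *cycles* $[T_{j-1},T_j)$, with heights $Z_j$ and undershoots $\chi_j$. We have $\mathbb P(W_n=0)\ge\mathbb P(\mathcal M=0)=1/m$, and for $f\ge0$,

$$\mathbb E\sum_{n<\tau}f(S_n)=m\,\mathbb Ef(\mathcal M).\tag{12}$$

Splitting at $\tau$, as Iglehart [12] does, gives

$$\psi(x)-\mathbb E\psi(x+\chi)\le\beta(x).\tag{13}$$

Let $z_N$ be the barrier equal to $0$ on $[0,N]$ and to $-\infty$ afterwards. Its push at a time $1\le n\le N$ is $\chi_j$ if $n=T_j$, and zero otherwise. For bounded $f$ with $f(0)=0$, the renewal reward theorem gives

$$\frac1N\sum_{n=1}^N\mathbb Ef(R_n)\to\frac{\mathbb Ef(\chi)}m\qquad(g=z_N,\ N\to\infty).\tag{14}$$

Now fix $u\ge0$ and write $\psi,\pi,\Lambda,L$ for the values at $u$. Put $M_n=\sup_{j\ge n}(S_j-S_n)$, which is a copy of $\mathcal M$ independent of $X_1,\dots,X_n$. Call the index $n$ *bad* if $g(n)+M_n>u$. By (2), $\mathcal M^g>u$ exactly when there is a bad index. Let

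$$C_n=\{V_n+M_n\le u<g(n)+M_n\},\qquad\text{so that}\quad\Lambda=\sum_n\mathbb P(C_n).$$

The event $C_n$ says that $n$ is bad and that no pair $k<n\le j$ has $g(k)+S_j-S_k>u$.

Call a cycle *high* if $W$ exceeds $u$ in it, and *critical* if $W^g$ does. Critical cycles are high, since $W^g\le W$. Let $J$ be the number of critical cycles. Let $\sigma_0=0$, and let the stopping time $\sigma_i$ be the right endpoint of the $i$th critical cycle. Let $\nu_i$ be the first bad index $\ge\sigma_{i-1}$. Times that do not exist are set to $\infty$.

LEMMA 3.1. *We have*

$$\frac{\Lambda}{1-\psi}\ge\mathbb EJ\ge\sum_{n\ge0}\mathbb E\big(\beta(u-W_n^g);W_n=0\big)\ge\frac1m\sum_{n\ge0}\beta(u-g(n)).\tag{15}$$

PROOF. Suppose that $\sigma_i<\infty$, put $s=\sigma_{i-1}$, and suppose that $i=1$ or $M_s\le u$. Since $S_s\le S_k$ for $k<s$, no pair $k<s\le j$ has $g(k)+S_j-S_k>u$. But $W_j^g>u$ for some $j\in[s,\sigma_i)$, so $\nu_i<\sigma_i$. No index in $[s,\nu_i)$ is bad, and hence $C_n$ occurs at $n=\nu_i$. By the strong Markov property,

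$$\mathbb P(\sigma_i<\infty)\le\mathbb P\big(C_n\text{ for some }n\in[\sigma_{i-1},\sigma_i)\big)+\psi\,\mathbb P(\sigma_{i-1}<\infty)\mathbf 1(i\ge2).$$

Summing over $i\le I$ gives $(1-\psi)\sum_{i=1}^I\mathbb P(\sigma_i<\infty)\le\Lambda$, and we let $I\to\infty$.

If $W_n=0$, a cycle starts at $n$. Its height is independent of the past, and the cycle is critical if that height exceeds $u-W_n^g$. This gives the second inequality. The third follows from $W_n^g\ge g(n)$ and $\mathbb P(W_n=0)\ge1/m$. $\square$

PROOF OF THEOREM 2.1. Let $q_n$ be the probability that there is no bad index below $n$, so that $q_n\downarrow q_\infty=e^{-L}$. Put $A_n=\{W_j^g\le u\text{ for all }j<n\}$. There is no bad index below $n$ exactly on $A_n\cap\{V_n+M_n\le u\}$. Therefore

$$q_n-q_{n+1}=\mathbb P(A_n\cap C_n)\le\mathbb P(C_n),$$

and summation gives $\mathbb P(\mathcal M^g>u)\le\Lambda$. Given $M_n$, both $A_n$ and $C_n$ are decreasing in $X_1,\dots,X_n$. Also $A_n$ is independent of $M_n$. Harris' inequality yields

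$$q_n-q_{n+1}\ge\mathbb P(A_n)\mathbb P(C_n)\ge q_n\mathbb P(C_n).$$

Thus $q_\infty\le\prod_n(1-\mathbb P(C_n))\le e^{-\Lambda}$, which is the first inequality in (4).

For the second, Harris' inequality gives $q_{n+1}\ge(1-\psi)q_n$. The hazards $\ell_n=1-q_{n+1}/q_n$ are therefore well defined and at most $\psi$, and

$$(1-\psi)L\le\sum_n\ell_n.\tag{16}$$

Let $q_{s,n}$ be the probability of no bad index in $[s,n)$, for $s\le n\le\infty$. Again by Harris' inequality, $q_{s,n}\le q_n/q_s$. Using this for finite $n$ and then for $n=\infty$,

$$\sum_{n\ge s}\ell_nq_{s,n}\le\sum_{n\ge s}\frac{q_n-q_{n+1}}{q_s}=1-\frac{q_\infty}{q_s}\le1-q_{s,\infty}.$$

The event $\{\sigma_{i-1}=s\}$ is independent of the set of bad indices $\ge s$. Moreover, $\nu_i<\infty$ implies that $W^g$ exceeds $u$ at or after $\sigma_{i-1}$, and so $\sigma_i<\infty$. Multiplying the last display by $\mathbb P(\sigma_{i-1}=s)$ and summing over $s$, we obtain

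$$\sum_n\ell_n\,\mathbb P(\sigma_{i-1}\le n\le\nu_i)\le\mathbb P(\sigma_i<\infty).\tag{17}$$

Fix $n$, and let $T$ be the right endpoint of the cycle containing $n$. Let $G_n$ be the event that this cycle is not high and that $M_T\le u$. The stationary version of $W$, driven by a two-sided extension of $(X_k)$, dominates $W$. So every cycle of $W$ lies within a stationary cycle that is at least as high. The stationary cycle containing $n$ is length biased and is high with probability $\pi$. The strong Markov property at $T$ now gives

$$\mathbb P(G_n)\ge(1-\pi)(1-\psi).$$

Choose $i$ with $\sigma_{i-1}\le n<\sigma_i$. We claim that $n\le\nu_i$ on $G_n$. Otherwise $k=\nu_i<n$, and $g(k)+S_j-S_k>u$ for some $j\ge k$. If $j\ge T$, then $S_T\le S_k$ gives $M_T>u$, which is excluded. If $j<T$, then $j$ lies in a critical cycle. That cycle does not contain $n$, so $\sigma_i\le n$, which is also excluded. This proves the claim.

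Summing (17) over $i$ therefore yields

$$(1-\pi)(1-\psi)\sum_n\ell_n\le\mathbb EJ.$$

Together with (15) and (16), this proves (4).

By (4), $\mathbb P(\mathcal M^g\le u)>0$ if and only if $\Lambda^g(u)<\infty$. Finiteness of $\mathcal M^g=\sup_n\{g(n)+M_n\}$ is a tail event, so it has probability zero or one. If it has probability one, then $L^g(u)\to0$ and $\mathbb P(\mathcal M^g>u)\sim L^g(u)\sim\Lambda^g(u)$. $\square$

PROOF OF THEOREM 2.2. The upper bound follows from (4). For the lower bound write $\beta=\beta(u)$, which is positive, and let $h(x)=\mathbb E\inf\{n\mid S_n<-x\}$ for $x\ge0$. This function is finite, nondecreasing and unbounded. After exceeding $u$ a cycle must descend by more than $u$, so

$$m\pi\ge\beta h(u).\tag{18}$$

Fix $c\in(0,1)$ and put $r=(1+c\pi)\beta/m$ and $s=1+r$. Then $rh(u)\le2\pi\le1/2$ for large $u$, and $r=o(\pi)$.

For $x\in[0,u]$ let $\zeta_x=\inf\{n\ge1\mid x+S_n\notin(0,u]\}$, so that $\mathbb E\zeta_x\le h(x)$. We argue as in Khas'minskii's lemma. Put $f_k(x)=\mathbb Es^{\zeta_x\wedge k}$. The identity $s^l=1+r\sum_{n<l}s^{l-n-1}$ and the Markov property give

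$$f_k(x)\le1+rh(x)\sup_{[0,u]}f_k.$$

Hence $\sup f_k\le2$, and $\mathbb Es^{\zeta_x}-1\le2rh(x)$. On $\{Z\le u\}$ we have $\tau=\zeta_0$. The same identity and (12) then give

$$\begin{aligned}\mathbb E(s^\tau;Z\le u)&\le1-\beta+rm(1-\pi)+r\,\mathbb E\sum_{n<\zeta_0}(s^{\zeta_0-n}-1)\\&\le1-(1-c)\beta\pi+2r^2m\,\mathbb Eh(\mathcal M\wedge u).\end{aligned}$$

The last term is at most $8\beta\pi\,\mathbb Eh(\mathcal M\wedge u)/h(u)$, which is $o(\beta\pi)$ by dominated convergence. For large $u$ it follows that

$$s^{T_j}\mathbf 1(Z_1,\dots,Z_j\le u),\qquad j\ge0,$$

is a supermartingale. Stop it at the first $j$ with $T_j>N$. On $\{\mathcal M^{z_N}\le u\}$ no cycle starting in $[0,N]$ is high, so $L^{z_N}(u)\ge N\log s$. By (3), (13) and (14), $\lim_N\Lambda^{z_N}(u)/N\le\beta/m$. Therefore

$$1+\Delta(u)\ge\frac m\beta\log(1+r)\ge(1+c\pi)(1-r/2)=1+(c-o(1))\pi.$$

Let $c\uparrow1$. $\square$

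PROOF OF THEOREM 2.3. For (6) and (7) we may assume that $g=-\infty$ eventually. Indeed, $w_n$ depends only on $g(0),\dots,g(n)$, and all the quantities involved converge monotonically when a truncation is removed. Since $\psi$ is monotone,

$$\delta(u)=\sup_{x\ge u}\ \sup_{0\le y\le\infty}\Big|\frac{\psi(x+y)}{\psi(x)}-e^{-\theta y}\Big|\to0.$$

Put $u_n=u-g(n)\ge u$. By (3),

$$\Big|\Lambda-\sum_nw_n\psi(u_n)\Big|\le\delta(u)\sum_n\psi(u_n).$$

By (13), $\beta(u_n)\ge(m\kappa-\delta(u))\psi(u_n)$, so (15) gives the lower bound in (7). The upper bound is immediate from (3). The error in the last display is thus $o(\Lambda)$ uniformly in $g$, and (6) follows from (4).

For the last assertion, time reversal shows that $R_n$ has the law of

$$\Big(\min_{1\le j\le n}\{g(n)-g(n-j)-S_j\}\Big)^+.$$

The hypothesis on $g$ implies $\max_{1\le j\le n}|g(n)-g(n-j)|/j\to0$. Since $\mathbb EX_1^+\le\mathbb E\mathcal M<\infty$, we have $S_j/j\to\mathbb EX_1\in[-\infty,0)$. The minimum therefore converges a.s. to $\min_{j\ge1}(-S_j)$. So $w_n$ has a limit that does not depend on $g$. For $g\equiv0$, (14) identifies this limit as $\kappa$. $\square$

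PROOF OF COROLLARY 2.4. We have $\mathbb Ee^{\theta V_n}=\mathbb Ee^{\theta W^g_{n-1}}$ for $n\ge 1$, and

$$e^{\theta W_n^g}-e^{\theta V_n}=e^{\theta g(n)}(1-e^{-\theta R_n}).$$

Hence

$$\sum_{n\le N}w_ne^{\theta g(n)}=\mathbb Ee^{\theta W_N^g}=\mathbb E^*\exp\Big(\theta\max_{k\le N}\{g(k)-S_k\}\Big)\uparrow K^g.$$

This is a discrete form of the Kella–Whitt martingale computation; see [10] for representations of the constant in continuous time.

The uniform asymptotics now follow from (6). Letting $u\to\infty$ in (7) gives (8), and (9) follows from Theorem 2.1. The barrier $z_0$ attains the upper bound in (8), and $K^{z_N}/(N+1)\to\kappa$ by (14).

If the mean is finite, Wald's identity gives $h(u)\ge u/|\mathbb EX_1|$. By (13) and (18), $\pi(u)$ is then at least of order $ue^{-\theta u}$. Conversely, $\mathbb P(\tau>n)\le(\mathbb Ee^{\theta X_1/2})^n$ decays geometrically. For a large constant $c$ we get

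$$m\pi(u)\le cu\psi(u)+\mathbb E(\tau;\tau>cu)=O(ue^{-\theta u}).$$

In particular $\psi=o(\pi)$, and Theorem 2.2 gives $\Delta\sim\pi$. $\square$

For Theorem 2.7 we need some properties of $t$. By Wald's identity,

$$t(x)=m\sum_{j\ge0}\mathbb P(\chi_1+\dots+\chi_j<x).\tag{19}$$

Thus $t$ is nondecreasing and left continuous. It vanishes for $x\le0$ and is at least $1$ for $x>0$. In particular, $x>d(j)$ if and only if $t(x)>j$. By the Markov property $t$ is subadditive, $\mathbb Et(X_1)=m-1$, and

$$t(x)\le1+\mathbb Et(x+X_1)\qquad\text{for all }x.\tag{20}$$

LEMMA 3.2. *Put $p_n(y)=\mathbb E\big(t(g(n)+y)-t(V_n+y)\big)^+$. Then*

$$m\Lambda\le\mathbb E\sum_np_n(Z-u).\tag{21}$$

*Moreover, for integers $0\le s\le e$,*

$$\sum_{n=s}^ep_n(y)\le e-s+\mathbb E\,t\Big(y+\max_{s\le k\le e}\{g(k)+S_e-S_k\}\Big).\tag{22}$$

PROOF. The maximum $\mathcal M$ equals $Z_{j+1}-(\chi_1+\dots+\chi_j)$ for some $j$. For $x<x'\le\infty$, a union bound and (19) give

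$$m\,\mathbb P(x<\mathcal M\le x')\le\mathbb E\big(t(Z-x)-t(Z-x')\big).$$

Apply this conditionally on $V_n$, with $x=u-g(n)$ and $x'=u-V_n$, to get (21).

For $n\ge s$ let $W'_n=\max_{s\le k\le n}\{g(k)+S_n-S_k\}$. Let $V'_s=-\infty$, and let $V'_n=W'_{n-1}+X_n$ for $n>s$. Since $V'_n\le V_n$,

$$p_n(y)\le\mathbb Et(W'_n+y)-\mathbb Et(V'_n+y).$$

These expectations are finite by subadditivity. By (20), $\mathbb Et(V'_n+y)\ge\mathbb Et(W'_{n-1}+y)-1$ for $n>s$. The sum telescopes to (22). $\square$

PROOF OF THEOREM 2.7. A *run* of a finite set of integers is a maximal interval $\{s,\dots,e\}$ in it, and $l=e-s+1$ denotes its length. Note that $p_n(y)=0$ unless $g(n)+y>0$.

*Upper bound in* (i). Let $A(y)=\{n\mid\tilde g(n)+y>0\}$. Then $\mathbb E|A(Z-u)|=\sum_n\beta(u-\tilde g(n))$, and

$$A(y)=\bigcup_kI_k,\qquad I_k=\{n\ge k\mid n-k<t(g(k)+y)\}.$$

Suppose that $A(y)$ is finite, and consider one of its runs. Since $e+1\notin A(y)$, every $k$ in the run has $t(g(k)+y)\le l$. By subadditivity the right side of (22) is at most $l+l+(m-1)l\le2ml$. Hence $\sum_np_n(y)\le2m|A(y)|$, which is trivial when $A(y)$ is infinite. Now use (21).

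*Lower bound in* (i). Put $\Phi(y)=\sum_n\mathbb P(W_n=0,\,W_n^g+y>0)$. Since $1-\psi\ge1/m$, (15) gives $\Lambda\ge m^{-1}\mathbb E\Phi(Z-u)$.

Fix $k$ with $x=g(k)+y>0$. Let $\eta$ be the number of $j\ge0$ with $\chi_1+\dots+\chi_j<x$, and let $v=\mathbb E\eta=t(x)/m$. Restricting to $\{W_k=0\}$ and counting the zeros of $W$ from time $k$ on, we see that the indices in $I_k$ contribute to $\Phi(y)$ at least

$$\frac1m\sum_{j\ge0}\mathbb P\big(\eta>j,\ T_j<t(x)\big).$$

We have $\eta^2\le2\sum_{j<\eta}(\eta-j)$, so the renewal property gives $\mathbb E\eta^2\le2v^2$. The Paley–Zygmund inequality then gives $\mathbb P(\eta>v/2)\ge1/8$. Markov's inequality gives $\mathbb P(T_j\ge t(x))\le j/v$. Each term with $j\le v/16$ is therefore at least $1/16$. As $|I_k|\le2t(x)$, the contribution of $I_k$ is at least

$$\frac v{256m}\ge\frac{|I_k|}{512m^2}.$$

Any finite family of intervals has a disjoint subfamily that covers at least half of its union: take the even or the odd members of a minimal subcover. Hence $\Phi(y)\ge2^{-10}m^{-2}|A(y)|$. This proves (10), and the criterion follows from Theorem 2.1.

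If $g$ is nonincreasing, then $R_n\le X_n^-$ for $n\ge1$. Since $X_1^-\le\chi$, (3) and (13) give

$$\Lambda\le\psi+\sum_{n\ge1}\beta(u-g(n)).$$

The converse direction of the criterion follows from (15).

*Upper bound in* (ii). By (4) it suffices to prove (11) with $\Lambda$ in place of $L$. Enlarging $b$ only weakens (11), so we may treat its two sides separately.

Take $b\ge a$ and suppose that $A=\{n\mid\hat g(n)+y+b>0\}$ is finite. For $k$ in a run of $A$, the fact that $e+1\notin A$ gives

$$g(k)+y\le a(e+1-k)-b\le a(e-k).$$

Thus a run containing an index with $g(k)+y>0$ has $l>b/a$. Using $t(x)\le t(1)(1+x)$ for $x\ge0$, the right side of (22) is at most

$$l+t(1)\Big(1+\mathbb E\max_{j<l}(S_j+aj)\Big).$$

The expectation is $o(l)$, by the strong law and the uniform integrability of $l^{-1}\sum_{i\le l}|X_i+a|$. So for $b$ large, depending only on $\varepsilon$ and the walk, $\sum_np_n(y)\le(1+\varepsilon)|A|$. By (21), $\Lambda\le(1+\varepsilon)\Gamma^g(u-b)$.

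*Lower bound in* (ii). Put $a'=(1+\varepsilon)a$ and $g'(n)=\max_{k\le n}\{g(k)-a'(n-k)\}$. By (2),

$$W_n^g-g'(n)\ge\min_{k\le n}\{S_n-S_k+a'(n-k)\}.$$

The right side stochastically dominates $\inf_j(S_j+a'j)$, which is a.s. finite. We can therefore choose $b'$ such that $\mathbb P(W_n^g<g'(n)-b')\le\varepsilon/m$ for all $n$ and $g$. By (15),

$$\Lambda\ge\frac{(1-\psi)(1-\varepsilon)}m\sum_n\beta(u+b'-g'(n)).\tag{23}$$

Suppose that $A'=\{n\mid g'(n)+y>0\}$ is finite. If $\hat g(n)+y>a$, then $g(k)+y>a(n-k+1)$ for some $k\le n$. This $k$ lies in a run $\{s,\dots,e\}$ of $A'$, and $g(k)+y\le a'(e+1-k)$. It follows that $1\le n-s+1<(1+\varepsilon)l$. Hence

$$|\{n\mid\hat g(n)+y>a\}|\le(1+\varepsilon)|A'|.$$

Take $y=Z-u-b'$ and then expectations. With (23) this gives

$$\Lambda\ge(1-\psi)\,\frac{1-\varepsilon}{1+\varepsilon}\,\Gamma^g(u+b'+a).$$

As $\varepsilon$ is arbitrary, (11) follows. $\square$

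PROOF OF COROLLARY 2.8. If $\beta(x+1)\sim\beta(x)$, then $\Gamma^g(u\pm b)\sim\Gamma^g(u)$ uniformly for each fixed $b$, because $u-\hat g(n)\ge u$. Now apply (11). For laws in $\mathcal S^*$ with finite negative mean we have $\bar F(x+1)\sim\bar F(x)$ and $\beta(x)\sim m\bar F(x)$. The latter is Asmussen's theorem [2]; see [8], Theorem 1. $\square$

**4. An application to partial maxima.** The RNA scores considered in [9] are built from maxima of reflected walks over finite stretches. Since our approximation is uniform, the barrier may depend on the length of the stretch. This gives a limit law for all the barriers to which (1) does not apply.

THEOREM 4.1. *Let $X_1$ be nonarithmetic and satisfy Cramér's condition, and suppose that $\sum_ne^{\theta g(n)}=\infty$. Put $K_N=\sum_{n\le N}w_ne^{\theta g(n)}$. Then, for all real $x$,*

$$\mathbb P\Big(\theta\max_{n\le N}W_n^g-\log(CK_N)\le x\Big)\to\exp(-e^{-x}),\qquad N\to\infty.$$

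*If $g$ is real valued and $g(n)-g(n-1)\to0$, then $K_N\sim\kappa\sum_{n\le N}e^{\theta g(n)}$.*

PROOF. Let $g_N$ equal $g$ on $[0,N]$ and $-\infty$ afterwards. By (8), $K^{g_N}=K_N\to\infty$. With $u_N=(x+\log(CK_N))/\theta$, Corollary 2.4 gives $L^{g_N}(u_N)\to e^{-x}$. Furthermore,

$$\mathcal M^{g_N}=\max\Big\{\max_{n\le N}W_n^g,\ W_N^g+M_N\Big\}.$$

The variable $W_N^g+M_N$ is stochastically dominated by a sum of two independent copies of $\mathcal M$. It therefore exceeds $u_N$ with vanishing probability. The last assertion follows from $w_n\to\kappa$. $\square$

For $g\equiv0$ this is the classical limit law of [12, 13]. For $g(n)=-\rho\log n$ it gives $K_N\sim\kappa N^{1-\rho\theta}/(1-\rho\theta)$ if $0\le\rho\theta<1$, and $K_N\sim\kappa\log N$ if $\rho\theta=1$. At the critical barrier the partial maxima thus grow like $\theta^{-1}\log\log N$.

**5. A final remark.** The first paragraph of the proof of Theorem 2.1 uses only independence. With $\Lambda=\sum_n\mathbb P(C_n)$, the bounds

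$$1-e^{-\Lambda}\le\mathbb P(\mathcal M^g>u)\le\Lambda$$

therefore hold also for independent increments that are not identically distributed. So does (5), whenever $\mathcal M^g<\infty$ a.s. The upper bound in (4) and the explicit series use the i.i.d. cycle structure. We have not treated continuous time.

## REFERENCES

[1] Arratia, R., Goldstein, L. and Gordon, L. (1989). Two moments suffice for Poisson approximations: The Chen–Stein method. *Ann. Probab.* **17** 9–25.

[2] Asmussen, S. (1998). Subexponential asymptotics for stochastic processes: Extremal behavior, stationary distributions and first passage probabilities. *Ann. Appl. Probab.* **8** 354–374.

[3] Asmussen, S. (2003). *Applied Probability and Queues*, 2nd ed. Springer, New York.

[4] Bertoin, J. and Doney, R. A. (1996). Some asymptotic results for transient random walks. *Adv. in Appl. Probab.* **28** 207–226.

[5] Doney, R. A. and Griffin, P. S. (2018). Cramér's estimate for the reflected process revisited. *Ann. Appl. Probab.* **28** 3629–3651.

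[6] Feller, W. (1971). *An Introduction to Probability Theory and Its Applications* **II**, 2nd ed. Wiley, New York.

[7] Foss, S., Palmowski, Z. and Zachary, S. (2005). The probability of exceeding a high boundary on a random time interval for a heavy-tailed random walk. *Ann. Appl. Probab.* **15** 1936–1957.

[8] Foss, S. and Zachary, S. (2003). The maximum on a random time interval of a random walk with long-tailed increments and negative drift. *Ann. Appl. Probab.* **13** 37–53.

[9] Hansen, N. R. (2006). The maximum of a random walk reflected at a general barrier. *Ann. Appl. Probab.* **16** 15–29.

[10] Hansen, N. R. (2009). The maximum of a Lévy process reflected at a general barrier. *Stochastic Process. Appl.* **119** 2336–2356.

[11] Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* **56** 13–20.

[12] Iglehart, D. L. (1972). Extreme values in the GI/G/1 queue. *Ann. Math. Statist.* **43** 627–635.

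[13] Karlin, S. and Dembo, A. (1992). Limit distributions of maximal segmental score among Markov-dependent partial sums. *Adv. in Appl. Probab.* **24** 113–140.

[14] Palmowski, Z. and Świątek, P. A note on first passage probabilities of a Lévy process reflected at a general barrier. arXiv:1403.1025.
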